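\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\title{Cotangent Models and Short Gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Lie}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\id}{\mathrm{id}}
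\newcommand{\aff}{\mathrm{aff}}

\begin{document}
\maketitle
\vspace{-4em}

\begin{abstract}
We give a short proof of Jia's classification of the classical nilpotent
orbit closures of the form $(T^*X)^{\aff}$, with $X$ smooth and
quasi-affine. A nonzero orbit $\OO$ has such a closure exactly when it
meets the abelian nilradical $\fu$ of some parabolic subalgebra and
$\dim\OO<2\dim\fu$. Both implications are proved for all simple Lie
algebras at once.
\end{abstract}

\section{Introduction.}\label{sec:introduction}

For a complex variety $Z$, let $\C[Z]$ be its ring of global regular
functions, and put $Z^{\aff}=\Spec\C[Z]$. A \emph{cotangent model} of an
affine variety $Y$ is an isomorphism of varieties $Y\cong(T^*X)^{\aff}$
in which $X$ is smooth and quasi-affine. It is not required to respect any
group action or Poisson bracket. Our aim is a simpler proof of the
following theorem of Jia \cite[Theorem 1.1]{Jia2}.

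\begin{theorem}\label{thm:classification}
In a complex simple Lie algebra of classical type, the nonzero nilpotent
orbits whose closures have a cotangent model are exactly those with the
Jordan partitions below.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\toprule
\text{type}&\text{partition}&\text{condition}\\
\midrule
A_{n-1}&(2^r,1^{n-2r})&1\leq r\leq\lfloor(n-2)/2\rfloor\\[2pt]
B_n,\ n\geq3&(2^2,1^{2n-3})&\\[2pt]
C_n,\ n\geq2&(2^r,1^{2n-2r})&1\leq r\leq n-1\\[2pt]
D_n,\ n\geq4&(2^{2r},1^{2n-4r})&1\leq r\leq\lfloor(n-2)/2\rfloor\\
\bottomrule
\end{array}
\]
\end{theorem}

We read the table off from a single criterion. A \emph{short grading} of a
simple Lie algebra $\fg$ is a decomposition
\[
\fg=\fu^-\oplus\fl\oplus\fu
\]
into the eigenspaces of $\ad h$ for the eigenvalues $-1,0,1$, where
$0\ne h\in\fg$.

\begin{theorem}\label{thm:criterion}
The closure of a nonzero nilpotent orbit $\OO$ in a complex simple Lie
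algebra has a cotangent model if and only if some short grading satisfies
\begin{equation}\label{eq:criterion}
\OO\cap\fu\ne\varnothing,\qquad\dim\OO<2\dim\fu.
\end{equation}
\end{theorem}

Jia's proof of necessity computes the linear stabilizer of
$\overline\OO$ from Demazure's theorem on automorphisms of flag varieties,
with a separate argument in type $C$. It then works through the four
classical types, using the closure order and the dimension formulas for
nilpotent orbits. We need none of these steps. We use instead that fiber
dilation rescales the symplectic form of $T^*X$. Comparing that form with
the Kirillov--Kostant form produces the short grading directly.

For sufficiency, Jia quotes Fu and Liu \cite[Theorem 4.2]{FuLiu}, who
treat a list of orbits with the help of results of Levasseur, Smith and
Stafford. One further orbit, $2A_1$ in type $E_7$, is settled in
\cite{Jia3} by a $\mathbb Q$-factoriality theorem; that paper completes
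the list in all types. We prove sufficiency uniformly, from the fact that
the big cell of a maximal parabolic omits only one prime divisor. Apart
from textbook material, the one result we quote is Hesselink's normality
theorem, stated in Section \ref{sec:construction}.

\vspace{1em}
\textbf{Attribution.}
The idea of linearizing fiber dilation at the vertex and examining the
tangent cone of its fixed locus is Jia's \cite{Jia1,Jia2}. Our Lemma
\ref{lem:vertex} is an infinitesimal version of \cite[Lemma 2.1]{Jia2},
and the last two paragraphs of the proof of Proposition
\ref{prop:necessity} correspond to \cite[Lemmas 3.2 and 3.4]{Jia2}. The
models themselves, and the open embedding of Lemma \ref{lem:open}, are due
to Fu and Liu. The second half of the proof of Proposition
\ref{prop:normal-form} reproves a special case of Namikawa's uniqueness
theorem \cite[Theorem 3.1]{Namikawa} by a form of Moser's argument
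\cite{Moser}. Passing to a homogeneous component of a symplectic form is
also a known device; see for example \cite[Proposition 4.1]{Odaka}. What
we add is the use of these symplectic arguments for the present problem,
and the boundary estimate of Lemma \ref{lem:boundary}.

\section{Vector fields and forms on orbit closures.}\label{sec:forms}

Throughout, $\fg$ is a complex simple Lie algebra with adjoint group $G$
and Killing form $\kappa$, and $\OO$ is a nonzero nilpotent orbit of
dimension $2m$. Put $Y=\overline\OO$ and $A=\C[Y]$, and let
$\fm\subset A$ be the ideal of the vertex $0$.

We recall some standard facts; see \cite{CM}. The variety $Y$ is a cone
and a finite union of orbits of even dimension, so $Y\setminus\OO$ has
codimension at least two. The orbit carries the Kirillov--Kostant
symplectic form
\[
\omega_y([a,y],[b,y])=\kappa(y,[a,b]).
\]
As $\fg$ is simple, $Y$ spans $\fg$. Hence $A=\bigoplus_{k\geq0}A^k$ is a
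graded domain with $A^0=\C$, generated by $A^1=\fg^*$. In particular its
units are constant.

\begin{lemma}\label{lem:vertex}
Every derivation $v$ of $A$ satisfies $v(A)\subset\fm$.
\end{lemma}

\begin{proof}
The restriction of $v$ to $\fg^*$ defines a morphism
$\tilde v:Y\to\fg$. Applying $v$ to the relation $\kappa(y,y)=0$ gives
$\kappa(\tilde v(y),y)=0$ on $Y$. Replace $y$ by $sy$, divide by $s$, and
let $s\to0$. We get $\kappa(\tilde v(0),y)=0$ for all $y\in Y$, so
$\tilde v(0)=0$. Thus $v(\fg^*)\subset\fm$, and the Leibniz rule gives the
claim.
\end{proof}

For the rest of this section assume that $Y$ is normal, and let $M$ be its
smooth locus. Then $\C[M]=A$, and the vector fields on $M$ are the
derivations of $A$. All vector fields and forms are algebraic. They extend
across closed subsets of $M$ of codimension at least two. A symplectic form
stays symplectic under such an extension, because the zero set of its top
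power is empty or a divisor. In particular $\omega$ is a symplectic form
on $M$.

A vector field or form has \emph{weight $k$} if pullback by $y\mapsto sy$
multiplies it by $s^k$. Every vector field or form is a finite sum of
components of distinct weights. The form $\omega$ has weight one. If
$\epsilon$ is the Euler field of the cone and $\tau$ is a closed form of
weight one, then Cartan's formula gives
\begin{equation}\label{eq:euler}
\tau=\Lie_\epsilon\tau=d\iota_\epsilon\tau.
\end{equation}

A vector field of weight $k$ maps $A^1$ to $A^{k+1}$. By Lemma
\ref{lem:vertex}, it is zero if $k<0$. The fields of weight zero are the
linear vector fields on $\fg$ tangent to $Y$. We regard them as
endomorphisms of $\fg$, so that $\epsilon=\id$. They form the Lie algebra
$\fs$ of the algebraic group
\[
S=\{g\in\GL(\fg):gY=Y\}.
\]
This group acts on $M$ and preserves weights. We shall not need to know
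what it is.

\begin{proposition}\label{prop:normal-form}
For every exact symplectic form $\eta$ on $M$, there is $g\in S$ with
\[
g^*\eta=\omega+(\text{terms of weight at least }2).
\]
\end{proposition}

\begin{proof}
A primitive of $\eta$ can be written as $\iota_v\omega$ for a vector field
$v$, and $v$ has no component of negative weight. Hence
$\eta=\eta_1+\eta_2+\cdots$, with $\eta_k$ closed of weight $k$. The ratio
of the volume forms $\eta^m$ and $\omega^m$ is a unit of $A$, hence a
nonzero constant $c$. The weight $m$ part of $\eta^m=c\,\omega^m$ reads
$\eta_1^m=c\,\omega^m$. So $\eta_1$ is symplectic.

Let $Z$ be the space of closed two-forms of weight one on $M$, and let
$\beta\in Z$ be symplectic. Given $\zeta\in Z$, define a vector field $w$
by $\iota_w\beta=\iota_\epsilon\zeta$. It has weight zero, so $w\in\fs$.
By \eqref{eq:euler},
\[
\Lie_w\beta=d\iota_w\beta=d\iota_\epsilon\zeta=\zeta.
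\]
Thus the linear map $\fs\to Z$, $w\mapsto\Lie_w\beta$, is onto, and $Z$ is
finite-dimensional. This map is the differential at the identity of the
morphism $S\to Z$, $g\mapsto g^*\beta$. So the $S$-orbit of $\beta$
contains a nonempty Zariski open subset of $Z$. Any two such subsets meet.
Therefore $\eta_1$ and $\omega$ lie in the same $S$-orbit.
\end{proof}

\begin{lemma}\label{lem:inner}
If $v\in\fs$ and $\Lie_v\omega=\omega$, then $v=\id-\ad h$ for some
$h\in\fg$.
\end{lemma}

\begin{proof}
The field $w=\epsilon-v$ preserves $\omega$, so $\iota_w\omega$ is closed
of weight one. By \eqref{eq:euler}, it is the differential of an element
of $A^1$, say $\kappa(h,-)$. On the other hand,
\[
\omega_y([h,y],[b,y])=\kappa(h,[b,y])
\]
for all $y\in\OO$ and $b\in\fg$. Hence $w(y)=[h,y]$ on $\OO$, and $\OO$
spans $\fg$.
\end{proof}

\section{From fiber dilation to a short grading.}\label{sec:fiber}

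Given a short grading, let $L,U,U^-$ be the connected subgroups of $G$
with Lie algebras $\fl,\fu,\fu^-$, and put $P=LU$ and $P^-=LU^-$. The
subalgebras $\fu$ and $\fu^-$ are abelian. The Killing form is
nondegenerate on $\fl$ and identifies $\fu^-$ with $\fu^*$. For $x\in\fu$,
write $\fu^-_x$ for the centralizer of $x$ in $\fu^-$. We need a familiar
computation.

\begin{lemma}\label{lem:half}
Let $x\in\fu$. Then $\fu^-_x$ is the annihilator of
$T_x(Lx)=[\fl,x]\subset\fu$, and
\[
\dim(Gx\cap\fu)=\dim Lx=\tfrac12\dim Gx.
\]
\end{lemma}

\begin{proof}
The first claim follows from $\kappa(a,[b,x])=\kappa([x,a],b)$ for
$a\in\fu^-$ and $b\in\fl$. It implies $\dim[\fu^-,x]=\dim[\fl,x]$. Since
$[\fu,x]=0$, we have $[\fg,x]=[\fu^-,x]\oplus[\fl,x]$, so
$\dim Gx=2\dim Lx$. Finally, $Gx\cap\fu$ contains $Lx$, and its tangent
space at any point $y$ lies in $[\fg,y]\cap\fu=[\fl,y]$, which has
dimension $\frac12\dim Gx$.
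\end{proof}

\begin{proposition}\label{prop:necessity}
If $Y$ has a cotangent model, then some short grading satisfies
\eqref{eq:criterion}.
\end{proposition}

\begin{proof}
Identify $A$ with $\C[T^*X]$. The variety $T^*X$ is smooth and
quasi-affine, and it is irreducible because $A$ is a domain. So $Y$ is
normal and contains $T^*X$ as an open subset, and $\dim X=m$. The
complement has codimension at least two. Indeed, for each prime divisor of
the normal affine variety $Y$, there is a rational function whose polar
set is that divisor, whereas every regular function on $T^*X$ lies in $A$.

The Liouville form of $T^*X$ therefore extends to $M$, and its
differential is an exact symplectic form $\eta$ on $M$. The vector field
$E$ generating fiber dilation also extends, and $\Lie_E\eta=\eta$. By
Proposition \ref{prop:normal-form}, after changing the identification by
an element of $S$, we have weight decompositions
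\[
\eta=\omega+\eta_2+\cdots,\qquad E=E_0+E_1+\cdots.
\]
The weight one part of $\Lie_E\eta=\eta$ is $\Lie_{E_0}\omega=\omega$. By
Lemma \ref{lem:inner},
\[
E_0=\id-\ad h\qquad\text{for some }h\in\fg.
\]

The degree along the fibers gives a second grading
$A=\bigoplus_{j\geq0}A_j$, in which $E$ acts on $A_j$ by the scalar $j$.
The derivation $E$ preserves $\fm$ and $\fm^2$, and it induces the
transpose of $E_0$ on $\fm/\fm^2=\fg^*$. So $E_0$ is diagonalizable with
nonnegative integer eigenvalues. Hence $\ad h$ is diagonalizable with
integer eigenvalues at most $1$. Since $\ad h$ is skew for $\kappa$, its
spectrum is symmetric about $0$, and so lies in $\{-1,0,1\}$. Put
$\fu=\ker E_0$, the eigenspace of $\ad h$ for the eigenvalue $1$.

Let $\overline X\subset Y$ be the closure of the zero section. Its ideal
is $\bigoplus_{j>0}A_j=E(A)$, so $\C[\overline X]=A_0$. By Lemma
\ref{lem:vertex}, this ideal lies in $\fm$, so $0\in\overline X$. The
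image of $E(A)=E(\fm)$ in $\fm/\fm^2$ is the image of the transpose of
$E_0$. Taking annihilators, we obtain
\[
T_0\overline X=\fu.
\]
In particular $\dim\fu\geq m>0$. Thus $h\ne0$, and $h$ defines a short
grading.

The tangent cone of $\overline X$ at $0$ has dimension $m$. It lies in
$T_0\overline X=\fu$, and it lies in $Y$ because $Y$ is a cone. By Lemma
\ref{lem:half}, each of the finitely many orbits in $Y\setminus\OO$ meets
$\fu$ in dimension less than $m$. Hence $\OO$ meets $\fu$.

Finally, suppose that $\dim\fu=m$. Then $0$ is a smooth point of the
affine variety $\overline X$, so there are a derivation $\xi$ of $A_0$ and
a function $f\in A_0$ with $(\xi f)(0)\ne0$. View $\xi$ as a vector field
on the open subset $X\subset\overline X$. Its canonical lift to $T^*X$ is
a derivation of $A$ sending $f$ to $\xi f\notin\fm$. This contradicts
Lemma \ref{lem:vertex}. Therefore $\dim\fu>m$.
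\end{proof}

\section{From a short grading to a cotangent model.}\label{sec:construction}

Fix a short grading, defined by $h$. Choose a Cartan subalgebra containing
$h$ and simple roots $\alpha_j$ for which $h$ is dominant. The highest
root takes the value $1$ on $h$. So $h$ is the fundamental coweight of a
simple root $\alpha_i$ whose coefficient in the highest root is $1$.
Conversely, every such coweight defines a short grading. In particular,
$P$ is a maximal parabolic subgroup.

Let $0\ne x\in\fu$, and put $\OO=Gx$ and $X=Lx$. As an orbit in a vector
space, $X$ is smooth and quasi-affine.

\begin{lemma}\label{lem:open}
The orbit $P^-x$ is open in $\OO$ and isomorphic to $T^*X$.
\end{lemma}

\begin{proof}
Openness follows from $[\fg,x]=[\fu^-\oplus\fl,x]$. Since $P^-=U^-L$, the
morphism
\[
X\times\fu^-\longrightarrow P^-x,\qquad
(y,a)\longmapsto\exp(\ad a)y=y+[a,y]+\tfrac12[a,[a,y]],
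\]
is onto. If $(y,a)$ and $(y',a')$ have the same image, then the components
in $\fu$ and $\fl$ show that $y=y'$ and $a-a'\in\fu^-_y$. The converse
holds because $\fu^-$ is abelian. By Lemma \ref{lem:half}, $T^*X$ is the
quotient of the trivial bundle $X\times\fu^-$ by the subbundle with fibers
$\fu^-_y$. So the morphism descends to a bijective morphism
$T^*X\to P^-x$ of smooth irreducible complex varieties. This is an
isomorphism by Zariski's main theorem.
\end{proof}

\begin{lemma}\label{lem:boundary}
If $\dim\OO<2\dim\fu$, then $\OO\setminus P^-x$ has codimension at least
two in $\OO$.
\end{lemma}

\begin{proof}
Let $G_x$ be the stabilizer of $x$. The inverse image of $P^-x$ under the
orbit map $G\to\OO$ is the open set $P^-G_x$. Since $U\subset G_x$, it
contains the big cell $P^-U=P^-P$.

Let $B\subset P$ and $B^-\subset P^-$ be the standard opposite Borel
subgroups, and let $s_j$ be the simple reflections. By the Bruhat
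decomposition, $G\setminus B^-B$ is the union of the prime divisors
$\overline{B^-s_jB}$. For $j\ne i$, the reflection $s_j$ is represented in
$L$, so $B^-s_jB\subset P^-P$. Thus $\Delta=\overline{B^-s_iB}$ is the
only prime divisor that can lie in $G\setminus P^-P$.

Suppose that $\OO\setminus P^-x$ contains a divisor. Then so does
$G\setminus P^-G_x$. Hence $\Delta$ is the unique prime divisor in each of
the two sets
\[
G\setminus P^-G_x\ \subset\ G\setminus P^-P.
\]
It is therefore stable under right multiplication by both $G_x$ and $P$.
The stabilizer of $\Delta$ for right multiplication is a proper closed
subgroup containing the maximal parabolic $P$, so it equals $P$. Thus
$G_x\subset P$, and $\fu^-_x=0$. Lemma \ref{lem:half} now gives
$[\fl,x]=\fu$ and $\dim\OO=2\dim\fu$, against the hypothesis.
\end{proof}

We use the following theorem of Hesselink \cite[p.~108]{Hesselink}; see
also \cite[Proposition 4.1.1]{BP}.
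\begin{quote}
\emph{If $x$ is an element of a complex simple Lie algebra and
$(\ad x)^3=0$, then $\overline{Gx}$ is normal.}
\end{quote}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Necessity is Proposition \ref{prop:necessity}. Conversely, assume
\eqref{eq:criterion}, choose $x\in\OO\cap\fu$, and put $X=Lx$. The
operator $\ad x$ raises degrees in the short grading by one, so
$(\ad x)^3=0$ and $\overline\OO$ is normal. By Lemmas \ref{lem:open} and
\ref{lem:boundary}, $T^*X$ is isomorphic to an open subset of
$\overline\OO$ whose complement has codimension at least two. Hence
$\C[T^*X]\cong\C[\overline\OO]$.
\end{proof}

\section{The classical types.}\label{sec:classical}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
By Theorem \ref{thm:criterion} and Lemma \ref{lem:half}, we must find the
Jordan partitions of the nonzero elements $x\in\fu$ whose $L$-orbit is not
open in $\fu$. Up to conjugacy, the short gradings come from the simple
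roots with coefficient $1$ in the highest root. In Bourbaki's numbering,
these are all simple roots in type $A$, the root $\alpha_1$ in type $B_n$,
the root $\alpha_n$ in type $C_n$, and $\alpha_1,\alpha_{n-1},\alpha_n$ in
type $D_n$. Let $V$ be the standard representation. An endomorphism of $V$
of square zero and rank $k$ has partition $(2^k,1^{\dim V-2k})$.

\smallskip
\emph{The root $\alpha_p$ in type $A_{n-1}$.}
Here $V=\C^p\oplus\C^{n-p}$ and $\fu=\Hom(\C^{n-p},\C^p)$. The elements of
$\fu$ have square zero, and the $L$-orbits are classified by the rank $r$.
The nonzero orbits that are not open have $1\leq r<\min(p,n-p)$. As $p$
varies, we obtain exactly the ranks $1\leq r\leq\lfloor n/2\rfloor-1$.

\smallskip
\emph{The root $\alpha_n$ in type $C_n$, and the roots
$\alpha_{n-1},\alpha_n$ in type $D_n$.}
Here $V=W\oplus W^*$ with $W$ and $W^*$ maximal isotropic. The space $\fu$
consists of the symmetric maps $W^*\to W$ in type $C$, and of the
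alternating ones in type $D$. They have square zero on $V$. The
$L$-orbits are the $\GL(W)$-orbits, which are again classified by rank.
The nonzero orbits that are not open have rank $r$ with $1\leq r\leq n-1$
in type $C$, and rank $2r$ with $1\leq r\leq\lfloor n/2\rfloor-1$ in
type $D$.

\smallskip
\emph{The root $\alpha_1$ in types $B_n$ and $D_n$.}
Here $V$ is the orthogonal sum of a subspace $V_0$ and a hyperbolic plane
with isotropic basis $w,w'$. The space $\fu\cong V_0$ consists of the maps
\[
z\longmapsto(w,z)u-(u,z)w,\qquad u\in V_0,
\]
and $L$ acts on it through $\C^\times\times\SO(V_0)$. There are two
nonzero orbits: the open one, where $(u,u)\ne0$, and the one formed by the
nonzero isotropic vectors. In the second case the map has square zero and
rank two. This gives $(2^2,1^{2n-3})$ in type $B_n$. In type $D_n$ it
gives the case $r=1$ found above.

\smallskip
These are precisely the partitions in the table. Each has a part equal to
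$1$, so none is very even, and each determines a single $G$-orbit.
\end{proof}

\section{The exceptional types.}\label{sec:exceptional}

The criterion also recovers \cite[Theorems 5.1 and 5.2]{Jia2} and the
final classification in \cite{Jia3}.

\begin{theorem}\label{thm:exceptional}
In the exceptional types, exactly three nonzero nilpotent orbit closures
have a cotangent model: those of the minimal orbits of $E_6$ and $E_7$,
and that of the orbit $2A_1$ of $E_7$.
\end{theorem}

\begin{proof}
In types $G_2$, $F_4$ and $E_8$, no coefficient of the highest root
$\theta$ equals $1$, so there is no short grading. In type $E_6$, every
short grading has $\dim\fu=16$, and the minimal orbit is the only nonzero
orbit of dimension less than $32$. In type $E_7$, we have $\dim\fu=27$,
and the nonzero orbits of dimension less than $54$ are the minimal orbit
and $2A_1$; see \cite[Section 8.4]{CM} for these dimensions. The minimal
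orbit meets $\fu$ in the root vector $e_\theta$. In type $E_7$, the roots
$\theta$ and $\alpha_7$ of $\fu$ are orthogonal, so
$e_\theta+e_{\alpha_7}\in\fu$ is a regular nilpotent element of a Levi
subalgebra of type $2A_1$. Thus all three orbits satisfy
\eqref{eq:criterion}.
\end{proof}

\end{document}
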